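\documentclass[11pt]{article}

\usepackage[hmarginratio=1:1,vmarginratio=1:1,textwidth=5.4in,textheight=8.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sdiff}{\mathrm{SDiff}}
\newcommand{\catgr}{\mathsf{Gr}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ctm}{\mathcal{TM}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sE}{\mathsf{End}}
\newcommand{\sD}{\mathsf{Diff}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ev}{{\bar{0}}}
\newcommand{\ol}[1]{\overline{#1}}
\let\phi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
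\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{A short construction of the diffeomorphism supergroup of a compact
supermanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Working with families over finite-dimensional supermanifolds, we give a short
proof of the theorem of Sachse and Wockel that the diffeomorphisms of a compact
supermanifold form a Fr\'echet Lie supergroup. One explicit formula provides
the charts, and one naturality argument shows that chart changes,
multiplication and inversion are supersmooth. The factorization of
superdiffeomorphisms is recovered as a corollary.
\end{abstract}

\section{Introduction}

The diffeomorphism group of a compact manifold becomes a Lie group in two
steps. A local addition identifies diffeomorphisms near the identity with
small vector fields, and smoothness of the group operations is then tested on
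smooth families (cf.\ \cite[Sects.\ 42, 43]{KM}). For a compact supermanifold
$\cm$ there seems to be much more to do. In the categorical approach of
Molotkov \cite{Mol} and Sachse \cite{Sa} one needs a Lie group
$\sdiff(\cm)(\Lambda)$ for each Grassmann algebra $\Lambda$, and all
differentials have to be linear over the even part $\Lambda_\ev$.

The theorem that $\sdiff(\cm)$ is a Fr\'echet Lie supergroup is due to Sachse
and Wockel \cite{SW}. They split off the underlying group $\Aut(\cm)$ by a
factorization theorem, decompose it further with Batchelor's theorem, and
appeal to the Lie group structure on the automorphisms of a principal bundle.
Sch\"utt's thesis \cite{Sch} treats superdiffeomorphisms in greater
generality, again by way of $\Aut(\cm)$ and of vector bundle automorphisms.
Spaces of maps between supermanifolds were constructed with connections and
jets by Hanisch \cite{Ha} and by Bonavolont\`a and Kotov \cite{BK}, and in
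another category by Alldridge \cite{Al}. Exponential charts for maps from a
super Riemann surface to an ordinary manifold appear in \cite{KSY}.

In this article we show that the two classical steps suffice, provided that
families are parametrized by arbitrary finite-dimensional supermanifolds and
not only by superpoints. An operation on vector fields which commutes with all
changes of parameters is automatically supersmooth: the substitution
$t\mapsto at$, for nilpotent $a\in\Lambda_\ev$, forces its differential to be
$\Lambda_\ev$-linear. It then remains to find one chart which commutes with
changes of parameters, and a partition of unity provides it. The proof uses no
decomposition of the group, no splitting of $\cm$, no connection and no
previously constructed manifold of mappings. Apart from the four textbook facts
listed in Section \ref{sect:fd}, it is self-contained.

The plan is that of Kriegl and Michor for ordinary manifolds. Lemma
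\ref{lem:frechet} is a well-known part of their calculus \cite[Ch.\ I]{KM},
and is the reason why Fr\'echet manifolds embed into diffeological spaces
(Losik \cite{Lo}). Deducing linearity from naturality is in the spirit of the
even rules principle \cite[\S 1.7]{DM}.

\section{Supermanifolds and families}

\subsection{Fr\'echet supermanifolds}

We recall the definitions from \cite{Mol,Sa}; see also \cite{Sch2}. A map $f$
from an open subset $W$ of a Fr\'echet space $E$ to a Fr\'echet space $F$ is
\emph{smooth} if the iterated directional derivatives
$d^kf\colon W\times E^k\to F$, $k\geq 0$, exist and are continuous. Each
$df(x)$ is then $\R$-linear.

Let $\catgr$ be the category of finite-dimensional Grassmann algebras, and let
$\epsilon_\Lambda\colon\Lambda\to\R$ be the augmentation. A Fr\'echet super
vector space $E$ defines the superrepresentable $\ol{\R}$-module $\ol{E}$, and
an open set $W\subseteq E_\ev$ defines the \emph{superdomain} $\ol{E}|_W$.
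These are the functors on $\catgr$ given by
\[
 \ol{E}(\Lambda)=(\Lambda\otimes E)_\ev,\qquad
 \ol{E}|_W(\Lambda)=\ol{E}(\epsilon_\Lambda)^{-1}(W).
\]

\begin{dfn}
A natural transformation between superdomains is \emph{supersmooth} if each
component $f_\Lambda$ is smooth and each $df_\Lambda(x)$ is
$\Lambda_\ev$-linear. A \emph{Fr\'echet supermanifold} is a functor from
$\catgr$ to Fr\'echet manifolds together with an open cover by superdomains,
such that the overlaps are superdomains and the chart changes are supersmooth.
A \emph{Fr\'echet Lie supergroup} is a group object among Fr\'echet
supermanifolds, morphisms being the natural transformations which are
supersmooth in charts.
\end{dfn}

\subsection{Finite-dimensional supermanifolds}
\label{sect:fd}

Finite-dimensional supermanifolds $S$ are regarded as ringed spaces. We write
$|S|$ for the underlying manifold and $|f|$ for the map underlying a morphism
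$f$. The superpoint with function algebra $\Lambda$ is $\cp(\Lambda)$, and
$*=\cp(\R)$. The letter $O$ always denotes an open subset of some $\R^k$. We
use the following facts; see \cite{Le} or \cite[Chs.\ 4, 5]{CCF} for the first
three and \cite[Sect.\ 3]{KM} for the last.

\begin{enumerate}
\item[(F1)] A morphism to an open subsupermanifold $D$ of $\R^{p|q}$ is the
same as a tuple of $p$ even and $q$ odd functions whose underlying map takes
values in $|D|$. Pull-back is computed by Taylor expansion in the nilpotent
parts of these functions.
\item[(F2)] Every open cover has a subordinate partition of unity by even
functions.
\item[(F3)] A morphism whose tangent map at a point is bijective is a local
isomorphism at that point.
\item[(F4)] For open $\Omega\subseteq\R^p$ one has
$C^\infty(O,C^\infty(\Omega))=C^\infty(O\times\Omega)$, compatibly with
derivatives along $O$.
\end{enumerate}

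The usual extension of the inverse function theorem (F3) to compact sets holds
with the usual proof.

\begin{lemma}
\label{lem:ift}
Let $f\colon S\to S'$ be a morphism and $K\subseteq|S|$ be compact. If $|f|$ is
injective on $K$ and the tangent map of $f$ is bijective at each point of $K$,
then $f$ maps an open neighborhood of $K$ isomorphically onto an open
subsupermanifold of $S'$.
\end{lemma}

\begin{proof}
By (F3), $f$ is a local isomorphism near $K$, so it suffices to find a
neighborhood of $K$ on which $|f|$ is injective. If there were none, there
would be points $x_n\neq y_n$ with $|f|(x_n)=|f|(y_n)$ which, after passing to
a subsequence, converge to points $x,y\in K$. Then $x=y$, contradicting the
injectivity of $|f|$ near $x$.
\end{proof}

\subsection{Families of vector fields}

Let $\sF$ be a contravariant functor from finite-dimensional supermanifolds to
sets. We call $\xi\in\sF(S)$ a \emph{family} over $S$. Its \emph{member} at
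$s\in|S|$ is its pull-back $\xi_s\in\sF(*)$ along $s\colon *\to S$. Each subset
$W\subseteq\sF(*)$ defines a subfunctor
\[
 \sF|_W(S)=\{\xi\in\sF(S)\mid \xi_s\in W\text{ for all }s\in|S|\}.
\]
Natural transformations commute with taking members.

From now on $\cm$ is a supermanifold of dimension $p|q$ such that $M=|\cm|$ is
compact. Let $\fg$ be the super vector space of its even and odd vector
fields. Taking coefficients in a finite atlas embeds $\fg$ as a closed subspace
of a finite product of spaces $C^\infty(\Omega)$, which defines its Fr\'echet
topology. Our model space is $\cx(\cm):=\ol{\fg}$.

Let $\pi\colon\ctm\to\cm$ be the tangent bundle, whose total space has
dimension $2p|2q$, and put
\[
 \sX(S)=\{X\colon S\times\cm\to\ctm\mid \pi\circ X=\pr_\cm\}.
\]
In local coordinates $x^1,\dots,x^{p+q}$ on $\cm$, such a family is an
expression $\sum_jX^j\,\partial/\partial x^j$, where $X^j$ is a local function
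on $S\times\cm$ of the same parity as $x^j$. Expanding the $X^j$ in all odd
coordinates and applying (F4), we obtain
\begin{equation}
\label{eq:exp}
 \sX(\cp(\Lambda))=\ol{\fg}(\Lambda),\qquad
 \sX(O\times\cp(\Lambda))=C^\infty\bigl(O,\ol{\fg}(\Lambda)\bigr),
\end{equation}
naturally in $\Lambda$. Here evaluation at $t\in O$ corresponds to restriction
to $\{t\}\times\cp(\Lambda)$. In particular, for open $W\subseteq\fg_\ev^r$ the
restriction of the functor $\sX^r|_W$ to superpoints is the superdomain
$\ol{\fg^r}|_W$.

\section{A criterion for supersmoothness}

\subsection{Smooth maps between Fr\'echet spaces}

\begin{lemma}
\label{lem:frechet}
Let $E,F$ be Fr\'echet spaces and $W\subseteq E$.
\begin{enumerate}
\item[(a)] If $c^{-1}(W)$ is open for every smooth $c\colon\R\to E$, then $W$
is open.
\item[(b)] Let $W$ be open and $f\colon W\to F$ be a map. If $f\circ c$ is
smooth for all $O$ and all smooth $c\colon O\to W$, then $f$ is smooth.
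\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$ be seminorms defining the
topology of $E$. If $x\in W$ is not an interior point, there are $x_n\notin W$
with $\|x_n-x\|_n\leq 2^{-n^2}$. Take a smooth function $\chi$ with support in
$(\frac12,2)$ and $\chi(1)=1$, and set
\[
 c(t)=x+\sum_{n\geq1}\chi(2^nt)\,(x_n-x).
\]
Since $\sum_n2^{kn-n^2}<\infty$ for each $k$, all termwise derivatives of this
series converge uniformly in each seminorm. So $c$ is smooth. As $c(0)=x$ and
$c(2^{-n})=x_n$, the set $c^{-1}(W)$ is not open.

(b) Let $t\mapsto(x(t),v_1(t),\dots,v_k(t))$ be a smooth curve in
$W\times E^k$, defined on an open subset of $\R$. By hypothesis
$f(x(t)+\sum_is_iv_i(t))$ is a smooth function of $(t,s)$ near $s=0$. Applying
$\partial_{s_1}\cdots\partial_{s_k}$ at $s=0$ shows that $d^kf$ exists and is
continuous along every such curve. By (a), preimages of open sets under $d^kf$
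are open.
\end{proof}

\subsection{Natural transformations of families}

Naturality in $\Lambda$ alone does not imply supersmoothness, even if all
components are smooth (cf.\ \cite{BCF}). Naturality in $S$ does.

\begin{prop}
\label{prop:natural}
Let $W\subseteq\fg_\ev^r$ be open and $\eta\colon\sX^r|_W\to\sX$ be a natural
transformation. Then its restriction $\ol{\fg^r}|_W\to\ol{\fg}$ to superpoints
is supersmooth.
\end{prop}

\begin{proof}
Fix $\Lambda$ and write $f=\eta_{\cp(\Lambda)}$. By \eqref{eq:exp}, a smooth
map $c\colon O\to\ol{\fg^r}|_W(\Lambda)$ is an element of $\sX^r|_W(S)$ for
$S=O\times\cp(\Lambda)$, and $\eta_S(c)$ is a smooth map
$O\to\ol{\fg}(\Lambda)$. Naturality for the inclusions
$\{t\}\times\cp(\Lambda)\to S$ says that
\[
 \eta_S(c)=f\circ c.
\]
Thus $f$ is smooth by Lemma \ref{lem:frechet}(b).

Since $df(X)$ is $\R$-linear, it remains to show that $df(X)(aY)=a\,df(X)(Y)$
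for nilpotent $a\in\Lambda_\ev$. Take $c(t)=X+tY$ on a small interval $O$
around $0$. By (F1) there is a morphism $\mu\colon S\to S$ with $\mu^*t=at$
which fixes the generators of $\Lambda$, and it acts on any family $b$ of
vector fields over $S$ by the finite sum
\[
 (\mu^*b)(t)=\sum_{k\geq0}\frac{t^ka^k}{k!}\,b^{(k)}(0).
\]
The identity $\eta_S(\mu^*c)=\mu^*\eta_S(c)$ therefore reads
\[
 f(X+t\,aY)=\sum_{k\geq0}\frac{t^ka^k}{k!}\,(f\circ c)^{(k)}(0).
\]
Differentiating at $t=0$ gives the claim.
\end{proof}

\section{Families of diffeomorphisms}

\subsection{The group structure}

Put $\sE(S)=\Hom(S\times\cm,\cm)$. The assignment
$\phi\mapsto\hat\phi=(\pr_S,\phi)$ identifies $\sE(S)$ with the monoid of
endomorphisms of $S\times\cm$ over $S$. The product is
$\phi\psi=\phi\circ\hat\psi$ and the unit is $\pr_\cm$. Pull-back along
$S'\to S$ preserves both, so the groups $\sD(S)$ of invertible elements form a
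subfunctor $\sD$ of $\sE$. An element of $\Aut(\cm)=\sD(*)$ will also be viewed
as a constant family over any $S$.

\begin{dfn}[\cite{Mol,SW}]
The \emph{diffeomorphism supergroup} of $\cm$ is the group-valued functor on
$\catgr$ given by $\sdiff(\cm)(\Lambda)=\sD(\cp(\Lambda))$.
\end{dfn}

\subsection{Invertibility of families}

\begin{lemma}
\label{lem:inv}
For $\phi\in\sE(S)$, the set of $s\in|S|$ with $\phi_s\in\Aut(\cm)$ is open. If
it is all of $|S|$, then $\phi$ is invertible. Hence $\sD=\sE|_{\Aut(\cm)}$.
\end{lemma}

\begin{proof}
Let $\phi_s$ be invertible. Then $|\hat\phi|$ maps $K=\{s\}\times M$
bijectively onto itself. The tangent map of $\hat\phi$ at $(s,m)$ is block
triangular with diagonal blocks $\id$ and $T_m\phi_s$, hence bijective. By
Lemma \ref{lem:ift}, $\hat\phi$ is an isomorphism between two open
neighborhoods of $K$. Since $M$ is compact, both contain $Q\times M$ for some
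open neighborhood $Q$ of $s$. As $\hat\phi$ commutes with $\pr_S$, it restricts
to an automorphism of $S|_Q\times\cm$. In particular all members over $Q$ are
invertible. If such sets $Q$ cover $|S|$, then the inverses over them glue to
an inverse of $\hat\phi$.
\end{proof}

\section{The Lie supergroup structure on $\boldsymbol{\sdiff(\cm)}$}

\subsection{A chart around the identity}

There are finitely many homogeneous functions $u_\nu$ and vector fields $Z_\nu$
on $\cm$, with $Z_\nu$ of the same parity as $u_\nu$, such that
\begin{equation}
\label{eq:dual}
 Y=\sum_\nu Y(u_\nu)\,Z_\nu
\end{equation}
for every locally defined vector field $Y$. To see this, cover $M$ by finitely
many charts whose coordinates $x_\alpha^i$ extend to homogeneous functions on
$\cm$; such charts are obtained by shrinking and cutting off. Choose a
subordinate partition of unity $(\rho_\alpha)$. For $\nu=(\alpha,i)$ let
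$u_\nu$ be the extension of $x_\alpha^i$ and let
$Z_\nu=\rho_\alpha\,\partial/\partial x_\alpha^i$. The right hand side of
\eqref{eq:dual} is then $\sum_\alpha\rho_\alpha Y=Y$.

Our chart will be a restriction of the natural transformation
\begin{equation}
\label{eq:chart}
 \Phi\colon\sE\to\sX,\qquad \Phi(\phi)=\sum_\nu(\phi^*u_\nu-u_\nu)\,Z_\nu.
\end{equation}
It can be written as $\Phi(\phi)=L\circ(\phi,\pr_\cm)$, where
\[
 L\colon\cm\times\cm\to\ctm,\qquad
 L(y,x)=\sum_\nu\bigl(u_\nu(y)-u_\nu(x)\bigr)\,Z_\nu(x)
\]
is a family of vector fields with parameter $y$. Thus $\pi\circ L=\pr_2$. The
next lemma says that $L$ is the inverse of a local addition.

\begin{lemma}
\label{lem:L}
$L$ restricts to an isomorphism $(\cm\times\cm)|_A\to\ctm|_B$, where $A$ is an
open neighborhood of the diagonal in $M\times M$ and $B$ is open in $|\ctm|$.
\end{lemma}

\begin{proof}
Use the same local coordinates on both factors. Then $L$ has the form
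$(y,x)\mapsto(L^j(y,x),x)$ with $L^j=\sum_\nu(u_\nu(y)-u_\nu(x))\,Z_\nu(x^j)$.
By \eqref{eq:dual} for $Y=\partial/\partial x^l$,
\[
 \frac{\partial L^j}{\partial y^l}\bigg|_{y=x}
 =\sum_\nu\frac{\partial u_\nu}{\partial x^l}\,Z_\nu(x^j)=\delta_l^j.
\]
So the tangent map of $L$ is bijective along the diagonal. Moreover $|L|$ is
injective there because $\pi\circ L=\pr_2$. Now apply Lemma \ref{lem:ift}.
\end{proof}

We put
\begin{align*}
 A'&=\{g\in\sE(*)\mid (|g|(m),m)\in A\text{ for all }m\in M\}, &
 V&=A'\cap\Aut(\cm),\\
 B'&=\{X\in\sX(*)\mid |X|(M)\subseteq B\}, & U&=\Phi(V).
\end{align*}
Note that $\id_\cm\in V$.

\begin{prop}
\label{prop:chart}
\begin{enumerate}
\item[(a)] For each $\phi\in\sE(S)$ the set $\{s\in|S|\mid\phi_s\in V\}$ is
open.
\item[(b)] $\Phi$ restricts to a natural isomorphism $\sD|_V\to\sX|_U$.
\item[(c)] $U$ is open in $\fg_\ev$.
\end{enumerate}
\end{prop}

\begin{proof}
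Since $M$ is compact, the parameters at which the members of a family lie in
$A'$, respectively in $B'$, form an open set. Together with Lemma
\ref{lem:inv} this proves (a).

A family $\phi$ belongs to $\sE|_{A'}$ if and only if $(\phi,\pr_\cm)$ factors
through $(\cm\times\cm)|_A$, and a family $X$ belongs to $\sX|_{B'}$ if and
only if it factors through $\ctm|_B$. By Lemma \ref{lem:L} and
$\pi\circ L=\pr_2$, the transformation $\Phi\colon\sE|_{A'}\to\sX|_{B'}$ is
therefore an isomorphism with inverse
\[
 \Psi(X)=\pr_1\circ L^{-1}\circ X.
\]
It commutes with taking members, so it maps $\sE|_V$ onto $\sX|_U$. As
$\sE|_V=\sD|_V$ by Lemma \ref{lem:inv}, we obtain (b).

Finally, let $c\colon\R\to\fg_\ev$ be smooth, i.e., $c\in\sX(\R)$. Then
$O=c^{-1}(B')$ is open, and $c^{-1}(U)=\{t\in O\mid\Psi(c|_O)_t\in V\}$ is open
by (a). So (c) follows from Lemma \ref{lem:frechet}(a).
\end{proof}

\subsection{Supersmoothness of chart changes and group operations}

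Translating by $g\in\Aut(\cm)$ gives mutually inverse natural isomorphisms
\begin{align*}
 \Psi_g&\colon\sX|_U\to\sD|_{gV}, & X&\mapsto g\,\Psi(X),\\
 \Phi_g&\colon\sD|_{gV}\to\sX|_U, & \phi&\mapsto\Phi(g^{-1}\phi).
\end{align*}

\begin{lemma}
\label{lem:all}
Let $W\subseteq\fg_\ev^r$ be open, $\eta\colon\sX^r|_W\to\sD$ be a natural
transformation and $g\in\Aut(\cm)$. Then the preimage of $\sD|_{gV}$ under
$\eta$ is $\sX^r|_{W'}$ for an open set $W'\subseteq W$, and $\Phi_g\circ\eta$
restricts to a supersmooth morphism $\ol{\fg^r}|_{W'}\to\ol{\fg}|_U$.
\end{lemma}

\begin{proof}
Since $\eta$ commutes with taking members, the preimage is $\sX^r|_{W'}$ with
$W'=\{X\in W\mid\eta(X)\in gV\}$. For smooth $c\colon\R\to\fg_\ev^r$ and
$O=c^{-1}(W)$, the set
\[
 c^{-1}(W')=\{t\in O\mid (g^{-1}\eta(c|_O))_t\in V\}
\]
is open by Proposition \ref{prop:chart}(a). So $W'$ is open by Lemma
\ref{lem:frechet}(a), and Proposition \ref{prop:natural} applies to
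$\Phi_g\circ\eta$.
\end{proof}

We can now prove the theorem of \cite{SW}.

\begin{thm}
\label{thm:main}
For every compact finite-dimensional supermanifold $\cm$, the charts
$\Psi_g\colon\ol{\fg}|_U\to\sdiff(\cm)$, $g\in\Aut(\cm)$, make $\sdiff(\cm)$ a
Fr\'echet Lie supergroup. Its model space is the superrepresentable
$\ol{\R}$-module $\cx(\cm)=\ol{\fg}$ of even and odd vector fields.
\end{thm}

\begin{proof}
An element of $\sdiff(\cm)(\Lambda)$ has a single member $g$, and so it lies in
the image of $\Psi_g$. Lemma \ref{lem:all} for $\eta=\Psi_h$ shows that the
overlaps are superdomains and that the chart changes are supersmooth. Hence the
charts define a topology and a smooth atlas on each $\sdiff(\cm)(\Lambda)$. A
morphism $\lambda$ in $\catgr$ acts in each chart by the continuous linear map
$\ol{\fg}(\lambda)$, so $\sdiff(\cm)(\lambda)$ is smooth.

For $h,h'\in\Aut(\cm)$ we next apply Lemma \ref{lem:all} to
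\[
 \eta(X,Y)=\Psi_h(X)\,\Psi_{h'}(Y)\qquad\text{and}\qquad
 \eta(X)=\bigl(\Psi_h(X)\bigr)^{-1},
\]
with $W=U\times U$ and $W=U$, respectively. Both are natural because $\sD$ is a
functor to groups. Thus multiplication and inversion are supersmooth. So is the
unit, which is the constant $0$ in the chart $\Psi_{\id}$.

In particular each $\sdiff(\cm)(\Lambda)$ is a topological group. Its points
are closed, since this holds in every chart, and so it is Hausdorff.
\end{proof}

\subsection{Smooth families and the factorization}

We close with two consequences. The first shows that the structure just
obtained is canonical.

\begin{cor}
\label{cor:plots}
The supermanifold structure on $\sdiff(\cm)$ does not depend on the choice of
$u_\nu$, $Z_\nu$ and $A$, and
\[
 C^\infty\bigl(O,\sdiff(\cm)(\Lambda)\bigr)=\sD(O\times\cp(\Lambda)).
\]
\end{cor}

\begin{proof}
For the first claim, let $\eta$ in Lemma \ref{lem:all} be a chart coming from
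another choice. The second claim is local in $O$, because a family is
determined by its restrictions to the $\{t\}\times\cp(\Lambda)$. Locally a
smooth map lies in a single chart, and so does a family by Proposition
\ref{prop:chart}(a). In a chart the claim is \eqref{eq:exp}.
\end{proof}

The second is the factorization of superdiffeomorphisms from \cite{SW}. Let
$\fn(\Lambda)$ be the kernel of $\ol{\fg}(\epsilon_\Lambda)$.

\begin{cor}
The formula $\phi^*=\exp(N)\circ g^*$ defines a diffeomorphism
\[
 \fn(\Lambda)\times\Aut(\cm)\to\sdiff(\cm)(\Lambda),\qquad (N,g)\mapsto\phi.
\]
\end{cor}

\begin{proof}
Let $S=O\times\cp(\Lambda)$. Each $\phi\in\sD(S)$ is uniquely a product
$g\psi$, where $g\in\sD(O)$ and $\psi\in\sD(S)$ restricts to the unit over $O$.
Consider even operators on the structure sheaf of $S\times\cm$ which are linear
over the functions on $S$. The families $\psi$ correspond to the algebra
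automorphisms $w=\hat\psi^*$ of this kind with $w\equiv\id$ modulo the
nilpotent ideal of $\Lambda$. By \eqref{eq:exp}, smooth maps $O\to\fn(\Lambda)$
correspond to the derivations $N$ of this kind with $N\equiv0$ modulo that
ideal.

By a classical argument, the terminating series $\exp$ and $\log$ are mutually
inverse bijections between these two sets. Indeed, $\exp(N)$ is multiplicative
by the Leibniz rule. Conversely, $\exp(s\log w)$ is polynomial in $s$ and
multiplicative for $s\in\N$, hence for all $s\in\R$, and differentiating at
$s=0$ shows that $\log w$ is a derivation.

Taking $O$ to be a point shows that our map is bijective. For general $O$,
Corollary \ref{cor:plots} shows that the map and its inverse preserve smooth
maps from $O$. By Lemma \ref{lem:frechet}(a) both are continuous, and by Lemma
\ref{lem:frechet}(b), applied in charts, both are smooth.
\end{proof}

Combining this factorization with charts of $\Aut(\cm)$ gives charts of the
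form used in the preprint version of \cite{SW}. They are smooth for each
$\Lambda$, but they cannot replace \eqref{eq:chart} as supercharts. A change
between two of them has the form $x+N\mapsto h(x)+N$. Its differential sends
$v\in\fg_\ev$ to $dh(x)v$ and fixes $av$ for nilpotent $a\in\Lambda_\ev$, so it
is $\Lambda_\ev$-linear for all $\Lambda$ only if $dh(x)=\id$.

\end{document}
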